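\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BA{\mathbb{A}}
\def\BZ{\mathbb{Z}}
\def\sC{\mathsf{C}}
\def\sR{\mathsf{R}}
\def\sT{\mathsf{T}}
\def\add{\operatorname{add}}
\def\Coker{\operatorname{Coker}}
\def\dual{\operatorname{D}}
\def\End{\operatorname{End}}
\def\fl{\mathsf{fl}}
\def\Gr{\operatorname{Gr}}
\def\ind{\operatorname{ind}}
\def\indec{\mathsf{ind}}
\def\K{\operatorname{K}}
\def\Ksp{\operatorname{K}_0^{\mathrm{split}}}
\def\Ker{\operatorname{Ker}}
\def\obj{\operatorname{obj}}
\def\oG{\overline{G}}
\def\oS{\overline{S}}
\def\otheta{\overline{\theta}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}

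\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Generalised friezes: a short proof]{Generalised friezes and the modified Caldero-Chapoton map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holm and J\o rgensen attached a modified Caldero-Chapoton map $\rho$ to a rigid object $R$ of a triangulated category. They proved that, for suitable coefficients, $\rho(\tau c)\rho(c)-\rho(b)$ is $0$ or $1$ on every Auslander-Reiten triangle $\tau c\to b\to c$.

\medskip
\noindent
We give a short, self-contained proof. A submodule of $\operatorname{Hom}(R,\Sigma c)$, and the quotient by it, can each be realised by a single cone. This yields one identity valid for all Auslander-Reiten triangles, with no need for projective presentations, functorial finiteness, or separate computations for the exceptional triangles.

\medskip
\noindent
The first of the two cones also gives a direct proof of their second theorem, which supplies coefficients in a Laurent polynomial ring.
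\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Caldero-Chapoton map turns objects of a cluster category into Laurent polynomials. It depends on a cluster tilting object, and it is a frieze: on an Auslander-Reiten (AR) triangle, the product of its values at the two ends exceeds its value at the middle by $1$. See \cite[prop.\ 3.10]{CC} and \cite{DG}. Holm and J\o rgensen showed in \cite{HJ1} and \cite{HJ2} that a rigid object suffices if the excess is also allowed to be $0$. This paper gives simpler proofs of the two main theorems of \cite{HJ2}.

We recall the map in question. Let $\sC$ be a triangulated category with a Serre functor, as in Setup \ref{set:1}, and let $R$ be a rigid object, meaning $\sC(R,\Sigma R)=0$. The functor $G=\sC(R,\Sigma-)$ takes values in finite dimensional modules over $\End(R)$. Given a commutative ring $A$, and maps $\alpha$ and $\beta$ which send direct sums of objects and sums of $\K_0$-classes to products in $A$, put
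\[
  \rho(c)=\alpha(c)F(Gc),\qquad
  F(M)=\sum_e\chi\big(\Gr_e(M)\big)\beta(e).
\]
Here $\Gr_e(M)$ is the variety of submodules of class $e$ and $\chi$ is the Euler characteristic. The ``frieze-like'' condition on $\alpha$ and $\beta$ is recalled in Definition \ref{def:frieze-like}.

\bigskip
{\bf Theorem A} (Holm and J\o rgensen).
{\em We have $\rho(c_1\oplus c_2)=\rho(c_1)\rho(c_2)$. If $\alpha$ and $\beta$ are frieze-like for the AR triangle $\Delta=\tau c\to b\to c$, then
\[
  \rho(\tau c)\rho(c)-\rho(b)=
  \begin{cases}
    0 & \text{if $G(\Delta)$ is split short exact,}\\
    1 & \text{otherwise.}
  \end{cases}
\]
Hence $\rho$ is a generalised frieze when $\alpha$ and $\beta$ are frieze-like for all AR triangles.}
\bigskip

As in \cite{HJ2}, we prove this for a rigid subcategory $\sR$ in place of $\add R$, over any algebraically closed field. We do not need $\sR$ to be functorially finite.

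Write $G(\Delta)=X\xrightarrow{i}Y\xrightarrow{p}Z$. Following Caldero and Chapoton, one sorts the submodules $L\subseteq Y$ by the pair $(i^{-1}L,pL)$, and the problem is to find out which pairs $(U,V)$ occur.

The original solution is spread over \cite[secs.\ 1 and 2]{HJ1} and \cite[sec.\ 1]{HJ2}. It uses the theory of dualising varieties to obtain projective presentations, and lifts modules and homomorphisms to the subcategory $(\Sigma^{-1}\sR)*\sR$. It builds $L$ from a morphism of triangles. It identifies the exceptional sequences $G(\Delta)$ with radicals of projectives and socle quotients of injectives, and then computes $\rho$ in four cases.

We replace these steps by Lemma \ref{lem:cones}. Generators of $U$ give a morphism whose cone realises $X/U$. Equations for $V$ give, by Serre duality, a morphism whose cocone realises $V$. The almost split property then shows at once that every pair except possibly $(0,Z)$ occurs. The result is the identity
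\[
  F(X)F(Z)-\beta([\Ker i])F(Y)=
  \begin{cases}
    0 & \text{if $G(\Delta)$ is split short exact,}\\
    \beta([Z]) & \text{otherwise,}
  \end{cases}
\]
for every AR triangle. Theorem A is this identity multiplied by $\alpha(c\oplus\tau c)$.

\bigskip
{\bf Theorem B} (Holm and J\o rgensen).
{\em Let $\sC$ be $2$-Calabi-Yau, and let $R$ be a basic direct summand of a cluster tilting object, with $r$ indecomposable summands. There exist $\alpha$ and $\beta$ with values in $\BZ[x_1^{\pm1},\dots,x_r^{\pm1}]$ which are frieze-like for all AR triangles, and for which every variable occurs in the generalised frieze $\rho$.}
\bigskip

The proof in \cite{HJ2} starts from exchange triangles and quotes index formulae from \cite{JP} and \cite{Palu}. We define $\beta$ by the middle terms of AR triangles instead. Part of the frieze-like condition then holds by definition, and the rest follows from the horseshoe argument and one induction. The maps we obtain are those of \cite{HJ2}, but no cluster structure is assumed.

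Several ingredients are due to others. Lemma \ref{lem:count} is the affine fibre argument of \cite[lems.\ 3.8 and 3.11]{CC}, written in coordinates so that it applies in every characteristic. The two ways of producing $L$ in Proposition \ref{pro:pairs} adapt those used for AR sequences of modules in \cite{CC} and \cite{DG}. The correction by $\Ker i$ goes back to \cite[prop.\ 2.2]{Palu}. Pescod \cite{Pescod} used it to reformulate the frieze-like condition in the $2$-Calabi-Yau case, quoting \cite{HJ2} for the frieze property itself. The statements of Lemmas \ref{lem:horseshoe} and \ref{lem:index} are known from \cite{Palu}, \cite{JP} and \cite{DG}, and the induction in the latter is in the spirit of \cite{Aus2} and \cite{XZ}. The AR formula has also been derived from refined multiplication formulae, see \cite{KPQ} and \cite{DXZ}. That approach needs a $2$-Calabi-Yau category with a cluster tilting object, so it does not cover Theorem A.

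Sections \ref{sec:A} and \ref{sec:B} contain the proofs of Theorems A and B. Section \ref{sec:example} illustrates them in Dynkin type $A_5$, and Section \ref{sec:questions} asks two questions.

\section{Two cones show that $\rho$ is a generalised frieze}
\label{sec:A}

Theorem A is the combination of Proposition \ref{pro:sum} and Theorem \ref{thm:A}, applied to $\sR=\add R$.

\begin{Setup}
\label{set:1}
The field $k$ is algebraically closed and $\dual$ denotes $k$-duality. The category $\sC$ is triangulated, $k$-linear, Hom-finite and essentially small, with split idempotents and a Serre functor $\Sigma\tau$. Thus
\begin{equation}
\label{equ:Serre}
  \sC(x,\Sigma\tau y)\cong\dual\sC(y,x)
\end{equation}
naturally in $x$ and $y$. By \cite[thm.\ A]{RVdB}, each indecomposable $c$ ends an AR triangle $\tau c\to b\to c$. A morphism to $c$ factors through $b$ precisely when it is not a split epimorphism, and a morphism from $\tau c$ does so precisely when it is not a split monomorphism.

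We fix a full subcategory $\sR$, closed under isomorphisms, sums and summands, with $\sC(\sR,\Sigma\sR)=0$. A {\em module} is a $k$-linear contravariant functor from $\sR$ to vector spaces, and $\fl\,\sR$ is the category of modules of finite length. Let $\indec\,\sR$ be a set of representatives of the indecomposable objects. The simple modules are the quotients $S_r$ of $\sC(-,r)|_{\sR}$ by its unique maximal submodule, for $r\in\indec\,\sR$, see \cite[sec.\ 2]{Aus1}.

Finally, $A$ is a commutative ring, and $\alpha:\obj\sC\to A$ and $\beta:\K_0(\fl\,\sR)\to A$ satisfy
\[
  \alpha(0)=\beta(0)=1,\quad
  \alpha(x\oplus y)=\alpha(x)\alpha(y),\quad
  \beta(e+f)=\beta(e)\beta(f).
\]
\end{Setup}

\begin{bfhpg}[The maps $G$, $F$ and $\rho$]
The functor $Gx=\sC(-,\Sigma x)|_{\sR}$ is homological. Rigidity and \eqref{equ:Serre} give
\begin{equation}
\label{equ:vanish}
  Gr=0,\qquad
  G(\Sigma^{-1}\tau r)\cong\dual\sC(r,\Sigma-)|_{\sR}=0
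  \qquad\text{for }r\in\sR.
\end{equation}

We identify $M\in\fl\,\sR$ with the finite dimensional space $\bigoplus_{r\in\indec\,\sR}M(r)$, on which the morphisms between objects of $\indec\,\sR$ act as linear operators. Submodules are the subspaces stable under these operators, and those of class $e$ form a projective variety $\Gr_e(M)$. Set
\[
  F(M)=\sum_e\chi\big(\Gr_e(M)\big)\beta(e),
  \qquad
  \rho(x)=\alpha(x)F(Gx)\quad\text{when }Gx\in\fl\,\sR.
\]
Here $\chi$ is the Euler characteristic of \'etale cohomology with proper support. We use only that it is additive over constructible partitions, multiplicative on products, and equal to $1$ on affine spaces.
\end{bfhpg}

Given an exact sequence $X\xrightarrow{i}Y\xrightarrow{p}Z$ in $\fl\,\sR$, call a pair of submodules $U\subseteq X$, $V\subseteq Z$ {\em attained} if $(U,V)=(i^{-1}L,pL)$ for a submodule $L\subseteq Y$. Let $W_{e,f}\subseteq\Gr_e(X)\times\Gr_f(Z)$ be the set of attained pairs.

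\begin{Lemma}
\label{lem:count}
Each $W_{e,f}$ is constructible, and
\[
  \beta([\Ker i])F(Y)=\sum_{e,f}\chi(W_{e,f})\beta(e+f).
\]
\end{Lemma}

\begin{proof}
An attained pair has $\Ker i\subseteq U$ and $V\subseteq pY$. Replacing $X$ by $X/\Ker i$ and $Z$ by $pY$ therefore only shifts $e$ by $[\Ker i]$, so we may assume $X\subseteq Y$ and $Z=Y/X$. Since $[L]=[L\cap X]+[pL]$, it suffices to show that the submodules $L$ lying over $\Gr_e(X)\times\Gr_f(Z)$ form a set of Euler characteristic $\chi(W_{e,f})$.

Write $Y=Z\oplus X$ as a vector space and choose bases, listing that of $Z$ first. Partition $\Gr_e(X)\times\Gr_f(Z)$ by the pivot positions in the reduced echelon bases of $U$ and $V$, and let $B$ be one of the parts. The non-pivot basis vectors of $X$ span a complement $X'$ of $U$. Both the projection $\pi_U:X\to X'$ along $U$ and the echelon basis $v_1,\dots,v_m$ of $V$ are regular functions on $B$. The subspaces $L$ with $L\cap X=U$ and $pL=V$ are
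\[
  L=U+\langle v_1+w_1,\dots,v_m+w_m\rangle,\qquad w_j\in X',
\]
and $(U,V,w_1,\dots,w_m)$ are the echelon coordinates of $L$.

Let $\varphi$ be one of the operators. In the module $Z$ we have $\varphi v_j=\sum_l\lambda_{jl}v_l$, with $\lambda_{jl}$ regular on $B$. Then $L$ is stable under $\varphi$ if and only if
\[
  \pi_U\Big(\varphi(v_j+w_j)-\sum_l\lambda_{jl}(v_l+w_l)\Big)=0
  \quad\text{for all }j.
\]
So the submodules over $B$ are the solutions of an inhomogeneous linear system in the $w_j$, with coefficients regular on $B$. Subdivide $B$ according to which minors of the augmented matrix vanish. On a resulting piece $B'$, either the system has no solution at any point, or Cramer's rule identifies its solution set with $B'\times\BA^d$. The pieces of the second kind partition $W_{e,f}$, and $\chi(B'\times\BA^d)=\chi(B')$.
\end{proof}

\begin{Proposition}
\label{pro:sum}
If $Gc_1,Gc_2\in\fl\,\sR$, then $\rho(c_1\oplus c_2)=\rho(c_1)\rho(c_2)$.
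\end{Proposition}

\begin{proof}
In $X\to X\oplus Z\to Z$, the pair $(U,V)$ is attained by $U\oplus V$. Hence $F(X\oplus Z)=F(X)F(Z)$ by Lemma \ref{lem:count}.
\end{proof}

\begin{Lemma}[The two cones]
\label{lem:cones}
Let $Gx\in\fl\,\sR$ and let $M\subseteq Gx$ be a submodule.
\begin{enumerate}
  \item[(i)] There is $\gamma:x\to w$ such that $G\gamma$ is surjective with kernel $M$.
  \item[(ii)] There is $\zeta:z\to x$ such that $G\zeta$ is injective with image $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Finitely many generators of $M$, lying in spaces $\sC(r_j,\Sigma x)$, combine to a morphism $u:r\to\Sigma x$ with $r=\bigoplus r_j\in\sR$. The image of $G(\Sigma^{-1}u)$ is $M$. Complete to a triangle $\Sigma^{-1}r\to x\xrightarrow{\gamma}w\to r$ and use $Gr=0$.

(ii) Choose finitely many linear forms $\ell_j$ on spaces $(Gx)(r_j)$, with $r_j\in\indec\,\sR$, whose common kernel is $M$. By \eqref{equ:Serre}, the form $\ell_j$ corresponds to a morphism $h_j:\Sigma x\to\Sigma\tau r_j$. For $m:r'\to\Sigma x$, naturality says that $h_jm$ corresponds to the form $g\mapsto\ell_j(mg)$ on $\sC(r_j,r')$. If $m$ lies in the submodule $M$, then so does every $mg$, whence all $h_jm$ vanish. Conversely, if they all vanish and $r'\in\indec\,\sR$, then taking $g$ to be the identity whenever $r_j=r'$ shows $m\in M$.

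Thus the $\Sigma^{-1}h_j$ combine to a morphism $h:x\to\tau r$ with $r\in\sR$ and $\Ker Gh=M$. Complete to a triangle $\Sigma^{-1}\tau r\to z\xrightarrow{\zeta}x\to\tau r$ and use $G(\Sigma^{-1}\tau r)=0$.
\end{proof}

\begin{bfhpg}[The sequence $G(\Delta)$]
\label{bfhpg:GDelta}
For the remainder of the section, $\Delta=\tau c\to b\to c$ is an AR triangle with $G(\tau c),Gc\in\fl\,\sR$, and
\[
  G(\Delta)=X\xrightarrow{i}Y\xrightarrow{p}Z.
\]
This sequence is exact, so $Y$ has finite length too. The long exact sequence identifies $\Ker i$ with the cokernel of $\sC(-,b)|_{\sR}\to\sC(-,c)|_{\sR}$, and $p$ is the corresponding map for $\Sigma\Delta$. So the almost split property gives
\begin{equation}
\label{equ:kercoker}
  \Ker i\cong\begin{cases}S_c&\text{if }c\in\sR,\\0&\text{if not,}\end{cases}
  \qquad
  \Coker p\cong\begin{cases}S_{\Sigma c}&\text{if }\Sigma c\in\sR,\\0&\text{if not.}\end{cases}
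\end{equation}
By rigidity, $c\in\sR$ forces $Z=0$, and $\Sigma c\in\sR$ forces $X\cong\dual\sC(c,-)|_{\sR}=0$. Hence $i$ is injective if $Z\neq0$, and $p$ is surjective if $X\neq0$.
\end{bfhpg}

\begin{Proposition}
\label{pro:pairs}
Every pair $(U,V)\neq(0,Z)$ is attained. The pair $(0,Z)$ is attained if and only if $G(\Delta)$ is split short exact.
\end{Proposition}

\begin{proof}
Let $V\neq Z$. Realise $V$ by $\zeta:z\to c$ as in Lemma \ref{lem:cones}(ii). Since $G\zeta$ is not surjective, $\zeta$ is not a split epimorphism, so it factors through $b$. This gives $s:V\to Y$ such that $ps$ is the inclusion. For $L=iU+sV$ we have $pL=V$ and $L\cap iX=iU$. As $Z\neq0$, the map $i$ is injective, so $i^{-1}L=U$.

Let $V=Z$ and $U\neq0$. Realise $X/U$ by $\gamma:\tau c\to w$ as in Lemma \ref{lem:cones}(i). Since $G\gamma$ is not injective, $\gamma$ is not a split monomorphism, so it factors through $b$. This gives $q:Y\to X/U$ such that $qi$ is the projection. For $L=\Ker q$ we have $i^{-1}L=U$ and $L+iX=Y$. As $X\neq0$, the map $p$ is surjective, so $pL=Z$.

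Lastly, $L$ attains $(0,Z)$ exactly when $i$ is injective and $p$ maps $L$ isomorphically onto $Z$.
\end{proof}

\begin{Definition}[{\cite[def.\ 1.4]{HJ2}}]
\label{def:frieze-like}
The maps $\alpha$ and $\beta$ are {\em frieze-like for $\Delta$} under the following conditions.
\begin{enumerate}
  \item[(i)] $\alpha(b)=\alpha(c\oplus\tau c)$ when $c\notin\sR\cup\Sigma^{-1}\sR$ and $G(\Delta)$ is split short exact.
  \item[(ii)] $\alpha(b)=\alpha(c\oplus\tau c)$ and $\alpha(c\oplus\tau c)\beta([Gc])=1$ when $c\in\Sigma^{-1}\sR$, and also when $c\notin\sR\cup\Sigma^{-1}\sR$ and $G(\Delta)$ is short exact but not split.
  \item[(iii)] $\alpha(b)=\beta([S_c])$ and $\alpha(c\oplus\tau c)=1$ when $c\in\sR$.
\end{enumerate}
\end{Definition}

By \eqref{equ:kercoker}, the sequence $G(\Delta)$ is short exact precisely when $c\notin\sR\cup\Sigma^{-1}\sR$. Moreover, $\Ker i=0$ in (i) and (ii), while $\Ker i\cong S_c$ and $Z=0$ in (iii). The definition is therefore equivalent to
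\begin{align}
  \alpha(b)&=\alpha(c\oplus\tau c)\beta([\Ker i]),\label{equ:F1}\\
  1&=\alpha(c\oplus\tau c)\beta([Z])
  \quad\text{unless $G(\Delta)$ is split short exact.}\label{equ:F2}
\end{align}

\begin{Theorem}
\label{thm:A}
If $\alpha$ and $\beta$ are frieze-like for $\Delta$, then $\rho(\tau c)\rho(c)-\rho(b)$ is $0$ when $G(\Delta)$ is split short exact, and $1$ otherwise.
\end{Theorem}

\begin{proof}
The variety $\Gr_0(X)\times\Gr_{[Z]}(Z)$ is the single point $(0,Z)$. So Lemma \ref{lem:count} and Proposition \ref{pro:pairs} give
\begin{equation}
\label{equ:main}
  F(X)F(Z)-\beta([\Ker i])F(Y)=
  \begin{cases}
    0 & \text{if $G(\Delta)$ is split short exact,}\\
    \beta([Z]) & \text{otherwise.}
  \end{cases}
\end{equation}
Multiply by $\alpha(c\oplus\tau c)$ and apply \eqref{equ:F1} and \eqref{equ:F2}.
\end{proof}

\section{A construction of frieze-like maps from the middle terms of AR triangles}
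\label{sec:B}

Here we prove Theorem \ref{thm:B} and deduce Theorem B from it.

\begin{Setup}
In addition to Setup \ref{set:1}, let $\sC$ be $2$-Calabi-Yau, so $\tau=\Sigma$. Let $\sT\supseteq\sR$ be a cluster tilting subcategory. In particular, $\sT$ is functorially finite and consists of the objects $x$ with $\sC(\sT,\Sigma x)=0$. We write $\oG x=\sC(-,\Sigma x)|_{\sT}$, and $\oS_t$ for the simple $\sT$-modules.
\end{Setup}

\begin{bfhpg}[The index and the homomorphism $\otheta$]
Each $x\in\sC$ lies in a triangle $t_1\to t_0\to x\to\Sigma t_1$ with $t_0,t_1\in\sT$. The {\em index} $\ind x=[t_0]-[t_1]$ in the split Grothendieck group $\Ksp(\sT)$ does not depend on the triangle, see \cite{DK} and \cite[lem.\ 2.1]{Palu}. It is additive on direct sums, and $\ind t=[t]=-\ind\Sigma t$ for $t\in\sT$.

For $t\in\indec\,\sT$, let $\Sigma t\to b_t\xrightarrow{\eta_t}t\xrightarrow{\delta_t}\Sigma^2t$ be the AR triangle. The group $\K_0(\fl\,\sT)$ is free on the $[\oS_t]$, so we can define
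\[
  \otheta:\K_0(\fl\,\sT)\to\Ksp(\sT),\qquad
  \otheta([\oS_t])=\ind b_t.
\]
\end{bfhpg}

\begin{Lemma}
\label{lem:horseshoe}
If $a\to b\to c\xrightarrow{\delta}\Sigma a$ is a triangle with $\sC(\sT,\delta)=0$, then $\ind b=\ind a+\ind c$.
\end{Lemma}

\begin{proof}
Choose triangles $t_1\to t_0\to a$ and $t_1'\to t_0'\to c$ with all $t_j,t_j'$ in $\sT$. By hypothesis $t_0'\to c$ lifts to $b$, so we get a commutative square
\[
  \begin{array}{ccc}
    t_0&\longrightarrow&t_0\oplus t_0'\\
    \downarrow&&\downarrow\\
    a&\longrightarrow&b.
  \end{array}
\]
By \cite[prop.\ 1.1.11]{BBD}, it extends to a $3\times3$ diagram whose rows and columns are triangles. The induced morphism $t_0'\to c$ is the chosen one, because $t_0\oplus t_0'\to t_0'$ is a split epimorphism. Hence the cocone $y$ of $t_0\oplus t_0'\to b$ lies in a triangle $t_1\to y\to t_1'\to\Sigma t_1$. This splits by rigidity, so $\ind b=[t_0\oplus t_0']-[t_1\oplus t_1']$.
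\end{proof}

\begin{Lemma}
\label{lem:index}
If $\oG x$ has finite length, then $\ind x+\ind\Sigma x=-\otheta([\oG x])$.
\end{Lemma}

\begin{proof}
We use induction on the length. If $\oG x=0$, then $x\in\sT$ and both sides are $0$. Otherwise, let $u:t\to\Sigma x$ generate a simple submodule $\oS_t\subseteq\oG x$, and form the triangle $x\to w\to t\xrightarrow{u}\Sigma x$. As in Lemma \ref{lem:cones}(i), we have $\oG w\cong\oG x/\oS_t$. Lemma \ref{lem:horseshoe}, applied to $t\to\Sigma x\to\Sigma w\to\Sigma t$, gives
\begin{equation}
\label{equ:step1}
  \ind\Sigma x=[t]+\ind\Sigma w.
\end{equation}

The octahedral axiom for $u\eta_t$ gives a triangle $\Sigma^2t\to\operatorname{cone}(u\eta_t)\to\Sigma w\to\Sigma^3t$. Up to sign, its last morphism is the suspension of $w\to t\xrightarrow{\delta_t}\Sigma^2t$. This composite is zero, since $u\neq0$ prevents $w\to t$ from being a split epimorphism. So there is a triangle
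\[
  x\to\Sigma t\oplus w\to b_t\xrightarrow{u\eta_t}\Sigma x.
\]
Now $\eta_t$ maps $\sC(-,b_t)|_{\sT}$ into the maximal submodule of $\sC(-,t)|_{\sT}$, which $u$ annihilates because it generates a simple module. Thus $\sC(\sT,u\eta_t)=0$, and Lemma \ref{lem:horseshoe} gives
\begin{equation}
\label{equ:step2}
  \ind x=-[t]+\ind w-\otheta([\oS_t]).
\end{equation}
Add \eqref{equ:step1} and \eqref{equ:step2} and apply the induction hypothesis to $w$.
\end{proof}

\begin{Definition}[The maps $\alpha$ and $\beta$]
\label{def:ab}
Let $N\subseteq\Ksp(\sT)$ be generated by the elements $\ind b_t$ for indecomposable $t$ in $\sT$ but not in $\sR$. Let $Q$ be the projection onto $\Ksp(\sT)/N$, and define
\[
  \theta:\K_0(\fl\,\sR)\to\Ksp(\sT)/N,\qquad\theta([S_r])=Q(\ind b_r).
\]
Given $\varepsilon:\Ksp(\sT)/N\to A$ with $\varepsilon(0)=1$ and $\varepsilon(e+f)=\varepsilon(e)\varepsilon(f)$, put
\[
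  \alpha(x)=\varepsilon Q(\ind x),\qquad\beta(e)=\varepsilon\theta(e).
\]
\end{Definition}

Restriction to $\sR$ is exact, and it sends $\oS_t$ to $S_t$ or $0$ according as $t$ is in $\sR$ or not. It therefore preserves finite length, and
\begin{equation}
\label{equ:restrict}
  \theta([M|_{\sR}])=Q\otheta([M])\qquad\text{for }M\in\fl\,\sT.
\end{equation}

\begin{Remark}
Suppose that $\sT$ belongs to a cluster structure in the sense of \cite[sec.\ II.1]{BIRS}, as assumed in \cite{HJ2}. Let $t^*\to a\to t$ and $t\to a'\to t^*$ be the exchange triangles. The absence of loops gives $\oG t^*\cong\oS_t$, so Lemma \ref{lem:index} yields
\[
  \otheta([\oS_t])=-\ind t^*-\ind\Sigma t^*=-([a']-[t])-([t]-[a])=[a]-[a'].
\]
This is the definition of $\otheta$ in \cite{HJ2}. Hence $N$, $\alpha$ and $\beta$ agree with theirs, and the next theorem contains \cite[thm.\ 2.11]{HJ2}. For an interpretation of $\Ksp(\sT)/N$, see \cite{JS}.
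\end{Remark}

\begin{Theorem}
\label{thm:B}
Let $\Delta=\Sigma c\to b\to c$ be an AR triangle with $\oG c,\oG(\Sigma c)\in\fl\,\sT$. Then $Gc,G(\Sigma c)\in\fl\,\sR$, and the maps of Definition \ref{def:ab} are frieze-like for $\Delta$.
\end{Theorem}

\begin{proof}
The lengths are finite by restriction. Equation \eqref{equ:F2} follows from Lemma \ref{lem:index} and \eqref{equ:restrict}. For \eqref{equ:F1}, it suffices to show
\[
  Q(\ind b-\ind c-\ind\Sigma c)=\theta([\Ker i]).
\]
If $c\notin\sT$, then every morphism from $\sT$ to $c$ factors through $b$, so both sides vanish by Lemma \ref{lem:horseshoe} and \eqref{equ:kercoker}. If $c\in\sT$, then the left side is $Q(\ind b_c)$. By definition this is $\theta([S_c])$ for $c\in\sR$ and $0$ otherwise, in agreement with \eqref{equ:kercoker}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\sR=\add R$ and $\sT=\add T$, where $T$ is a basic cluster tilting object containing $R$ and having $r+s$ indecomposable summands. Every $\oG x$ has finite length. The group $\Ksp(\sT)$ is free of rank $r+s$ and $N$ has $s$ generators, so the quotient has rank $n\geq r$. Hence there is a surjective homomorphism $\varepsilon$ from the quotient to the group of Laurent monomials in $x_1,\dots,x_r$. By Theorem \ref{thm:B} and Theorem A, the resulting $\rho$ is a generalised frieze. Its values $\rho(t)=\varepsilon Q([t])$ for $t\in\sT$ generate the group of Laurent monomials, so every variable occurs. The same argument works with $n$ variables.
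\end{proof}

\section{Example: four AR triangles in the cluster category of Dynkin type $A_5$}
\label{sec:example}

We use the data of \cite[sec.\ 3]{HJ2}. Indecomposable objects are the diagonals $ij$ of an octagon. The functor $\Sigma$ subtracts $1$ from both endpoints, and the middle term of the AR triangle ending in $ij$ is obtained by subtracting $1$ from one endpoint at a time. The subcategory $\sR$ is given by $25$ and $27$, and $\sT$ by these together with $17$, $24$ and $57$. We find
\[
  \begin{array}{c|c|c}
    t&b_t&\ind b_t\\\hline
    17&16&-[27]\\
    24&14&-[25]\\
    57&47&[27]-[25]\\
    25&15\oplus24&[24]+[57]-[27]\\
    27&17\oplus26&[17]+[25]-[57]
  \end{array}
\]
The first three rows give $N=\langle[25],[27]\rangle$. Let $\varepsilon$ send the classes of $[17]$, $[24]$, $[57]$ to variables $u$, $v$, $z$. The last two rows give $y_1=\beta([S_{25}])=vz$ and $y_2=\beta([S_{27}])=u/z$.

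The next table displays \eqref{equ:main} for one triangle from each of the four cases in the proof of \cite[thm.\ 1.6]{HJ2}.
\[
  \begin{array}{l|l|l}
    \Delta&\text{case}&\text{Equation \eqref{equ:main}}\\\hline
    26\to27\oplus36\to37&\text{split}&(1+y_1)-(1+y_1)=0\\
    47\to48\oplus57\to58&\text{non-split}&(1+y_1)(1+y_2)-(1+y_1+y_1y_2)=y_2\\
    27\to28\oplus37\to38&\Sigma c\in\sR&(1+y_1+y_1y_2)-(1+y_1)=y_1y_2\\
    14\to15\oplus24\to25&c\in\sR&(1+y_1+y_1y_2)-y_1(1+y_2)=1
  \end{array}
\]
In the last three rows, $\alpha(c\oplus\tau c)$ equals $z/u$, $1/(uv)$ and $1$. Multiplying by it turns each right hand side into $1$.

\section{Questions}
\label{sec:questions}

\begin{enumerate}
  \item Theorem A does not use a cluster tilting object. Can that hypothesis be removed from Theorem B?

  \medskip

  \item Rigidity enters Section \ref{sec:A} only through \eqref{equ:vanish} and Paragraph \ref{bfhpg:GDelta}. Is there a useful description of the pairs which fail to be attained when $\sR$ is not rigid?
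\end{enumerate}

\end{document}
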